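# Deformed Harmonic Oscillators for Metal Clusters: Balian–Bloch Theory from a Variable Frequency Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Variable Frequency Oscillator (VFO), a modification of the three-dimensional $q$-deformed harmonic oscillator (3D $q$-HO), has been found numerically to follow the Balian–Bloch line for the magic numbers of metal clusters up to a few thousand particles. It is proved here that no modification of this type can give the periods of both the triangular and the square orbits, even if the deformation parameter is varied too. The obstruction disappears when the *ratio* of the angular to the radial frequency is varied. The resulting Hamiltonian has the u$_q$(3)$\supset$so$_q$(3) symmetry and leaves unchanged all levels below any chosen energy. Its shell closures have exactly the Balian–Bloch slope for every periodic orbit, and its level density has the Balian–Bloch amplitudes for all polygons winding once. With only two trial ratios the model is exactly soluble. The magic numbers defined by energy gaps then show equidistant shells, phase shifts of nearly half a unit at the nodes, and a mean slope which can be set to 0.605, for arbitrarily large clusters.

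## 1. Introduction

The 3D $q$-HO [2] describes the magic numbers of alkali clusters up to 1500 atoms [3], as well as the first supershell [4], with a single parameter. The same phenomena are explained by Balian and Bloch [5] through the periodic orbits in a spherical cavity, with supershells arising as beats between triangles and squares [6,7].

Bonatsos, Lenis, Raychev and Terziev [1] compared the two descriptions. They found that the 3D $q$-HO has too many large magic numbers, and replaced $H_q$ by the VFO, $H_q-\epsilon H_q^2$, which they derived variationally. For suitable $\epsilon$ its magic numbers lie roughly on the Balian–Bloch line. This agreement is numerical and extends to fewer than 5000 particles. It also has a price: for $\epsilon=0.006$, seven of the original magic numbers below 1500 are lost (Table 1 of [1]). We know of no later improvement of this result.

Several known ideas will be used. The link between periodic orbits and nearly degenerate multiplets is explained by Bohr and Mottelson [8]. The $3n+l$ scheme was applied to clusters by Martin *et al.* [9]. Koch traced supershells to the interplay of $3n+l$ and $4n+l$ multiplets [10], and showed that a soft surface shifts the phases of the cavity orbits but not their periods [11]. Beats without square orbits are known in anharmonic oscillators [12].

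In this paper we prove that the approach of [1] cannot give the Balian–Bloch law for large clusters, and we construct Hamiltonians of the same symmetry which do. Sections 2 and 3 summarize the two theories, and Section 4 gives the obstructions. The modified Hamiltonian and its properties are stated in Section 5 and proved in Sections 6 and 7. Section 8 contains its variational derivation and Section 9 a discussion.

## 2. The 3-dimensional $q$-deformed harmonic oscillator

We put $\hbar\omega_0=1$ and $q=e^\tau$, with $\tau>0$. Levels are labelled by the angular momentum $l$ and the radial quantum number $\nu=(n-l)/2$, where $n$ is the number of quanta. Each level holds $2(2l+1)$ electrons. With $[x]=\sinh\tau x/\sinh\tau$, the eigenvalues of $H_q$ are [2]

$$e_\tau(\nu,l)=[n]q^{n+1}-\frac{q(q-q^{-1})}{[2]}[l][l+1].\tag{1}$$

Since $2\sinh^2\tau\,[l][l+1]=\cosh(\tau(2l+1))-\cosh\tau$, this can be written as

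$$\begin{aligned}e_\tau(\nu,l)\sinh2\tau&=q\{q^{4\nu+2l}\cosh\tau-\cosh(\tau(2l+1))\}\\&=\sinh 2\tau l+c\,q^{2l}(q^{4\nu}-1),\qquad c=\tfrac12(1+q^2).\end{aligned}\tag{2}$$

The VFO has eigenvalues $e_\tau-\epsilon e_\tau^2$. It preserves the order of the levels for $e_\tau<1/(2\epsilon)$. Beyond this point it is unbounded below and has to be truncated.

## 3. The theory of Balian and Bloch

Let $k$ be the wave number times the radius of the cavity. Semiclassical quantization [13] gives

$$\pi(\nu+\tfrac34)+\theta(l+\tfrac12)=k\sin\theta,\qquad \cos\theta=(l+\tfrac12)/k,\tag{3}$$

and the number of electrons is $N\simeq4k^3/9\pi$.

An orbit with $p$ corners winding $t$ times ($p,t$ coprime, $p\ge2t$) has $\theta=\pi t/p$ and length $L_{p,t}=2p\sin(\pi t/p)$. Along the multiplet $p\nu+tl=m$, the value of $k$ is largest at this angle, where $kL_{p,t}=2\pi m+\text{const}$. The levels pile up below the maximum and form a shell [8].

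For any level scheme we therefore define the *closure* $N_m^{(p,t)}$. It is the number of states whose energy does not exceed that of the highest level with $p\nu+tl\le m$. The Balian–Bloch law reads

$$\big(N_m^{(p,t)}\big)^{1/3}\sim s_{p,t}\,m,\qquad s_{p,t}=\Big(\frac4{9\pi}\Big)^{1/3}\frac{2\pi}{L_{p,t}}.\tag{4}$$

We omit the index $t$ when $t=1$. Triangles and squares give $s_3=0.6301$ and $s_4=0.5788$, with ratio

$$\rho=L_4/L_3=\sqrt{32/27}=1.0887.\tag{5}$$

Their superposition [7] has period $2s_3s_4/(s_3+s_4)=0.603$ in $N^{1/3}$, the slope quoted as 0.605 or 0.61 in [1]. A shift by half a period occurs at the nodes, which are $s_3s_4/(s_3-s_4)=7.11$ apart.

In [1] a different criterion is used: the *magic numbers* $N_i$ are the particle numbers followed by a gap larger than a threshold $\delta$. Both criteria will be treated.

## 4. Comparing the 3D $q$-HO and its variable frequency versions with the Balian–Bloch theory

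We say that a spectrum $E'$ is of *variable frequency type* if $E'(\nu,l)\le E'(\nu',l')$ whenever $e_\tau(\nu,l)\le e_\tau(\nu',l')$ for all $\tau>0$. This class contains all increasing functions of $H_q$. It also contains every spectrum

$$\inf_{\omega\ge0,\ \tau>0}\{\omega e_\tau+U(\omega,\tau)\},$$

with $U$ arbitrary, and in particular the VFO with non-negative frequency.

**Result 1.**

a) For all $\tau>0$ and all $\nu,l$ one has $e_\tau(\nu+1,l)<e_\tau(\nu,l+4)$.

b) For every strictly increasing function of $H_q$,

$$N_m^{(4)}\le N_m^{(3)}\le N^{(4)}_{m+\lceil D\rceil},\qquad D=\frac{\ln\rho}{2\tau}+\frac14+\frac{3\ln\cosh\tau}{4\tau}.\tag{6}$$

c) For every spectrum of variable frequency type, $N_m^{(3)}\le N_{m'}^{(4)}$ with $m'=\lceil1.055(m+\frac32)\rceil$. Hence Eq. (4) cannot hold for both triangles and squares.

By a), the energy is monotone along every square multiplet, so the interior maximum which represents the square orbit is absent. In the cavity the square series gains one closure on the triangular series in every supershell. By b), the total gain is bounded here. For the values $\tau=0.038$ and $0.050$ used in [1], $\lceil D\rceil=2$.

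*Proof.* a) By Eq. (2), the difference $e_\tau(\nu,l+4)-e_\tau(\nu+1,l)$ multiplied by $\sinh2\tau$ is

$$cq^{4\nu+2l+4}(q^4-1)-\tfrac12q^{2l+2}(q^8-1)+\tfrac12q^{-2l}(1-q^{-8}).$$

This exceeds $\frac12q^{2l+2}(q^4-1)(q^2-1)>0$.

b) The first inequality holds because $4\nu+l\le m$ implies $3\nu+l\le m$. For the second, put $u=2\tau l$ and $w=2\tau\nu$, and define $\Lambda\ge u$ by

$$\sinh\Lambda=\sinh u+ce^u(e^{2w}-1).\tag{7}$$

Then $e_\tau(\nu,l)\le e_\tau(0,l')$ whenever $2\tau l'\ge\Lambda$. Using $e^{-\Lambda}\le e^{-u}$ we get

$$e^{\Lambda}\le e^{u+3w}\{2ce^{-w}-(2c-1)e^{-3w}\}.$$

The bracket is largest at $e^{2w}=3(2c-1)/(2c)$, where it equals $\rho\,q^{1/2}\cosh^{3/2}\tau$. Thus $\Lambda/2\tau\le3\nu+l+D$. No level with $3\nu+l\le m$ therefore lies above the level $(0,m+\lceil D\rceil)$, which gives Eq. (6).

c) Put $v=w+\tau$ and $y=u+3v=2\tau(3\nu+l+\frac32)$. Since $1\le c\le q^2$, we have $c(e^{2w}-1)\le e^{2v}-1$. Eq. (7) then gives

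$$2\sinh\Lambda\le e^y(1+\phi)-e^{-y}e^{3v},\qquad \phi=2e^{-v}-e^{-3v}-1.$$

If $\phi<0$, then $\Lambda\le y$. Otherwise we use $\phi\le v$, which follows from $\phi(0)=0$ and $\phi'\le1$. It implies $e^{3v}\ge1+3\phi$, so that

$$2\sinh\Lambda-2\sinh y\le\phi\,(e^y-3e^{-y}).$$

The maximum of $\phi$ is $\rho-1$, and convexity gives $\sinh\Lambda-\sinh y\ge(\Lambda-y)\cosh y$. Therefore

$$\Lambda-y\le(\rho-1)\max\{0,\,2\tanh y-1\}.$$

The tangent to the concave function $2\tanh y-1$ at $y=\frac12\ln11$ shows that it is at most $\frac{11}{18}y$. Hence $\Lambda\le1.055\,y$ for every $\tau$.

It follows that $E'(\nu,l)\le E'(0,m')$ whenever $3\nu+l\le m$, which is the stated inequality. If Eq. (4) held for both orbits, it would imply $s_3\le1.055\,s_4$, contradicting Eq. (5). ∎

The gap criterion fails as well.

**Result 2.** Let $f$ be increasing and continuously differentiable, with $xf'(x)\to\gamma\in[0,\infty]$ as $x\to\infty$. Consider the magic numbers of $f(H_q)$.

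a) If $\gamma=0$, there are finitely many.

b) If $\gamma=\infty$, as for $H_q$ itself, then $N_i^{1/3}/i\to0$.

c) If $0<\gamma<\infty$, and $\delta$ avoids a certain sequence tending to zero, then either there are finitely many or

$$N_i^{1/3}=3^{-1/3}\,i/\mu+O(1)\tag{8}$$

for a positive integer $\mu$.

The possible nonzero slopes are thus $0.693,\ 0.347,\ 0.231,\dots$ Neither the alkali value 0.61 nor the Al value 0.32 is among them.

*Proof.* Let $\xi=(2\tau)^{-1}\ln(e_\tau\sinh2\tau/c)$. Eq. (2) gives, uniformly in $\nu$,

$$\xi=n+\beta_\nu+O(q^{-2n}),\qquad \beta_\nu=\frac1{2\tau}\ln\Big(1-\frac{q^{-4\nu}}{1+q^{-2}}\Big).$$

The $\beta_\nu$ increase to zero, with $\beta_\nu=O(q^{-4\nu})$.

Let $S$ be the closed periodic set consisting of the integers and all integer translates of the $\beta_\nu$. Near height $\xi$, every level is within $O(q^{-2\xi})$ of $S$. Conversely, every point of $S$ is that close to a level, since points with $\nu>n/2$, and $n$ itself, are approximated by $\nu=\lfloor n/2\rfloor$. Thus the gaps in $\xi$ approach the gaps of $S$. In each period these have lengths $d_1\ge d_2\ge\dots>0$, with $d_j\to0$.

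For finite $\gamma$, a gap $d$ in $\xi$ is a gap $(2\tau\gamma+o(1))d$ of $f(H_q)$. This proves a). In case c), suppose that $\delta$ differs from every $2\tau\gamma d_j$. Then each sufficiently high period contains exactly $\mu=\#\{j:2\tau\gamma d_j>\delta\}$ magic gaps. For $\gamma=\infty$ the number per period tends to infinity.

Finally, $\xi-n$ is bounded and the $n$-th oscillator shell holds $(n+1)(n+2)$ electrons. Hence $N=\xi^3/3+O(\xi^2)$, and b) and c) follow. ∎

## 5. A modified Hamiltonian for the 3D $q$-HO

Choose a matching energy $e_0>0$ and put $K=q^{-1}e_0\sinh2\tau$. By Eq. (2), the curve $e_\tau=e_0$ is

$$\nu=g(l)=\frac1{4\tau}\ln\frac{K+\cosh(\tau(2l+1))}{\cosh\tau}-\frac l2.\tag{9}$$

For $l\ge-\frac12$ the function $g$ is decreasing, with $g'(-\frac12)=-\frac12$ and $g''>0$. It vanishes at the point $\lambda$ given by $\sinh2\tau\lambda=e_0\sinh2\tau$.

For $0\le\alpha\le\frac12$ define

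$$\sigma(\alpha)=\min_{-1/2\le l\le\lambda}\{g(l)+\alpha l\}.\tag{10}$$

Solving $g'=-\alpha$ shows that the minimum is attained at

$$\bar l(\alpha)=\min\Big\{\lambda,\ \frac{\beta+\operatorname{arsinh}(K\sinh\beta)}{2\tau}-\frac12\Big\},\qquad\tanh\beta=1-2\alpha.$$

Moreover $\sigma'=\bar l$, and $\bar l\,'$ is bounded, non-positive, and continuous except at one point.

Given a nonempty set $\mathcal A\subset(0,\frac12]$ and a scale $\omega>0$, the modified Hamiltonian $H_{\mathcal A}$ has the eigenvalues

$$E_{\mathcal A}=\begin{cases}e_\tau(\nu,l),&e_\tau(\nu,l)\le e_0,\\[2pt] e_0+\omega\,\kappa(\nu,l),&e_\tau(\nu,l)>e_0,\end{cases}\qquad \kappa=\inf_{\alpha\in\mathcal A}\frac{\pi\{\nu+\alpha l-\sigma(\alpha)\}}{\sin\pi\alpha}.\tag{11}$$

This choice will be derived in Section 8. The following comments apply.

a) $H_{\mathcal A}$ is a function of the number operator and the so$_q$(3) Casimir operator, since these determine $\nu$ and $l$. It has the u$_q$(3)$\supset$so$_q$(3) symmetry in the same sense as $H_q$ and the VFO.

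b) A level above $e_0$ has $\nu>g(l)$, so every trial value in Eq. (11) is positive. The levels below $e_0$, and the gaps between them, are therefore exactly those of $H_q$. All the predictions of [3] up to 1500 particles can be kept.

c) The spectrum is bounded below and needs no truncation. If $\tau\to0$ at fixed $K$, then $e_0\to\infty$ and the usual oscillator is recovered.

In the following statements $\tau$ and $e_0$ are arbitrary but fixed. We write

$$\sigma_k(\alpha)=\sigma(\alpha)+\frac k\pi\sin\pi\alpha.$$

**Result 3.** Let $\mathcal A=(0,\frac12]$.

a) There is a constant $C_0$ such that, for every orbit $(p,t)$,

$$\big(N_m^{(p,t)}\big)^{1/3}=s_{p,t}\{m-p\,\sigma(t/p)\}+C_0+O(m^{-1/3}).\tag{12}$$

b) Let $\chi$ be a real even Schwartz function whose transform $\hat\chi(L)=\int\chi(x)e^{-iLx}dx$ has compact support in $4<|L|<2\pi$. Summing over the levels above $e_0$,

$$\sum2(2l+1)\chi(k-\kappa)=4k^{3/2}\sum_{p\ge3}\hat\chi(L_p)\sin\frac{2\pi}p\sqrt{\frac{\sin(\pi/p)}{\pi p}}\,\cos\Big(2\pi m_p+\frac\pi4\Big)+O(k),\tag{13}$$

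where $m_p=p\,\sigma_k(1/p)=kL_p/2\pi+p\,\sigma(1/p)$.

The lengths and amplitudes in Eq. (13) are those of Balian and Bloch [5]. The 3D $q$-HO enters only through constant phases, as a soft surface does [11].

The usual two-orbit approximation corresponds to choosing $\chi$ so that only $p=3,4$ contribute, with equal weights. The main term is then proportional to

$$\cos\pi(m_4-m_3)\,\cos\{\pi(m_3+m_4)+\pi/4\}.$$

This has exactly the period, the half-unit shifts and the node spacing given after Eq. (5).

The cavity-like behaviour of Eq. (11) at high energy is unavoidable.

**Result 4.** Let a Hamiltonian diagonal in $\nu,l$ satisfy Eq. (4) for all $(p,t)$. Then its $N$ lowest states coincide with those of $H_{(0,1/2]}$, apart from $o(N)$ of them.

For the gap criterion we keep only the triangle and the square. Put

$$a=\frac{2\pi}{L_3},\qquad b=\frac{2\pi}{L_4},\qquad z=4-3\rho,\qquad P=\frac{\rho^3}6+\frac{z^3}{18},$$

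$$u_3=\frac{2z^2}{9P^{2/3}}=0.3126,\qquad u_4=\frac{\rho^2-z^2}{6P^{2/3}}=0.2813.$$

**Result 5.** Let $\mathcal A=\{\frac14,\frac13\}$ and $b/2<\delta/\omega<a/2$. There are infinitely many magic numbers, and for large $i$ they have the following properties.

a) Except at the nodes, $N_{i+1}^{1/3}-N_i^{1/3}=u_3+u_4+O(1/i)$, where $u_3+u_4=0.594$.

b) At a node the step is $u_4$ or $u_3+2u_4$, up to $O(1/i)$. These are 0.474 and 1.474 regular steps. The mean spacing of the nodes in $N^{1/3}$ is $P^{1/3}/(\rho-1)=6.98$.

c) The whole sequence obeys

$$N_i^{1/3}=s\,i+O(\ln i),\qquad s=\frac{P^{1/3}\,b}{a+b-2\delta/\omega}.\tag{14}$$

The slope $s$ takes every value between 0.569 and 0.618. With the threshold $\delta=0.38$ of [1], the value $s=0.605$ is obtained for $\omega=0.642$.

## 6. Details of the derivation

In this section $\mathcal A=(0,\frac12]$, and Results 3 and 4 are proved.

**Level curves.** The derivative $\sigma_k'=\bar l(\alpha)+k\cos\pi\alpha$ decreases from $\lambda+k$ to $-\frac12$. For $l$ in this range define

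$$g_k(l)=\max_{0\le\alpha\le1/2}\{\sigma_k(\alpha)-\alpha l\}.$$

By convexity $g_0=g$. Eq. (11) then shows that a level has energy at most $e_0+\omega k$ precisely when $l\le\lambda+k$ and $\nu\le g_k(l)$.

The maximizing $\alpha$ solves $\sigma_k'(\alpha)=l$, and

$$g_k'=-\alpha,\qquad g_k''=\frac1{|\bar l\,'(\alpha)|+\pi k\sin\pi\alpha},\qquad\partial_kg_k=\frac{\sin\pi\alpha}\pi.\tag{15}$$

**Number of states.** With $\psi(x)=x-\lfloor x\rfloor-\frac12$,

$$N(k)=\sum_{0\le l\le\lambda+k}(4l+2)\{g_k(l)+\tfrac12-\psi(g_k(l))\}.$$

The function $(4l+2)(g_k+\frac12)$ has end values $O(k)$, and its derivative has size and total variation $O(k)$. By Euler's summation formula its sum differs by $O(k)$ from its integral over $[-\frac12,\lambda+k]$, which is

$$V(k)=\int_0^{1/2}(4\sigma_k'+2)(\sigma_k-\alpha\sigma_k'+\tfrac12)(-\sigma_k'')\,d\alpha.$$

This is a cubic polynomial in $k$, with leading coefficient

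$$\frac4\pi\int_0^{\pi/2}\cos\theta\sin\theta\,(\sin\theta-\theta\cos\theta)\,d\theta=\frac4{9\pi}.$$

For the remaining sum we use van der Corput's theorem [14]. If $F\in C^2[x_1,x_2]$ and $F''\ge\eta$, with $0<\eta\le1$, then

$$\sum_{x_1<l\le x_2}\psi(F(l))=O\big(|F'(x_2)-F'(x_1)|\,\eta^{-2/3}+\eta^{-1/2}\big).$$

By Eq. (15) it applies to $g_k$, with $\eta$ of order $1/k$, on both sides of the single discontinuity of $g_k''$. The $O(1)$ terms next to that point and to the end $l=\lambda+k$ are estimated trivially. Partial summation restores the weight $4l+2$, giving

$$N(k)=V(k)+O(k^{5/3}),\qquad N(k)^{1/3}=(4/9\pi)^{1/3}k+C_0+O(k^{-1/3}).\tag{16}$$

**Closures.** Define $\bar k$ by $p\,\sigma_{\bar k}(t/p)=m$. Taking $\alpha=t/p$ in Eq. (11) shows that all levels with $p\nu+tl\le m$ are filled at $\bar k$.

The line $p\nu+tl=m$ touches the curve $g_{\bar k}$ at $l_0=\sigma'_{\bar k}(t/p)$, where $\nu$ is of order $\bar k$. Since $p$ and $t$ are coprime, for large $m$ the line contains a level with $|l-l_0|\le p$. Near this point, Eq. (15) shows that $g_k''=O(1/k)$ and that $\partial_kg_k$ is bounded away from zero. Hence this level has $g_{\bar k}(l)-\nu=O(1/\bar k)$, and it is still empty at $\bar k-C/\bar k$ for a suitable constant $C$.

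The closure therefore occurs at $k=\bar k+O(1/m)$. Eq. (16) now gives Eq. (12).

**Level density.** We use Poisson summation, as in [15]. For $0\le\nu\le g_k(-\frac12)$, let

$$h=\sup_\alpha\frac{\sigma_k(\alpha)-\nu}\alpha$$

be the solution of $g_k(h)=\nu$. By Eq. (15),

$$r=\partial_kh=\frac{\sin\pi\alpha}{\pi\alpha}\in[2/\pi,1].$$

Differentiating $\nu=\sigma_k-\alpha\sigma_k'$ at fixed $\nu$ gives

$$\partial_k\alpha=\frac{\sin\pi\alpha-\pi\alpha\cos\pi\alpha}{\pi\alpha\,\sigma_k''}=O(1/k).$$

Consequently $|\kappa-k|\ge|l-h|$, and for $|l-h|\le k/4$ one has $\kappa-k=(l-h)/r+O((l-h)^2/k)$.

Because $\chi$ decays rapidly, we may replace $\kappa-k$ by $(l-h)/r$, replace $4l+2$ by $4h+2$, and let $l$ run over all integers. The error is $O(1)$ for each $\nu$, hence $O(k)$ in total. The larger values of $\nu$ contribute $O(1)$, since for them $\kappa-k\ge l+\nu-g_k(-\frac12)$.

Poisson summation gives

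$$\sum_l\chi\Big(\frac{h-l}r\Big)=r\sum_j\hat\chi(2\pi jr)e^{2\pi ijh}.$$

Since $4\le2\pi r\le2\pi$, only $j=\pm1$ survive, and $\alpha$ is confined to a compact subset of $(0,\frac12)$.

Put $x=\nu/k$ and define $\alpha_0(x)$ by $\pi x=\sin\pi\alpha_0-\pi\alpha_0\cos\pi\alpha_0$. The maximum defining $h$ is nondegenerate and $\sigma'$ is Lipschitz. Therefore $\alpha=\alpha_0+O(1/k)$ and

$$h=kh_0(x)+\sigma(\alpha_0)/\alpha_0+O(1/k),$$

where

$$h_0=\cos\pi\alpha_0,\qquad h_0'=-\frac1{\alpha_0},\qquad h_0''=\frac1{\pi\alpha_0^3\sin\pi\alpha_0}.$$

Poisson summation over $\nu$ now turns the left side of Eq. (13) into

$$2k^2\,\mathrm{Re}\sum_{p\in\mathbb Z}\int B(x)e^{2\pi ik(h_0(x)+px)}dx+O(k),$$

with $B=4h_0\,r\,\hat\chi(2\pi r)\,e^{2\pi i\sigma(\alpha_0)/\alpha_0}$ and $r$ evaluated at $\alpha_0$.

The function $B$ has compact support and a Lipschitz derivative. The nonstationary integrals are $O(k^{-2}(1+|p|)^{-2})$, by two integrations by parts. Finitely many $p$ have a stationary point, at $\alpha_0=1/p$, where $2\pi r=L_p$. Each of these integrals equals

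$$B\,(kh_0'')^{-1/2}e^{ikL_p+i\pi/4}+O(1/k).$$

Substitution gives Eq. (13). ∎

**Proof of Result 4.** Fix $0<\eta<1$ and a finite set of ratios $\alpha=t/p$, and put $k=(9\pi N/4)^{1/3}$. By Eq. (4), for large $N$ the $N$ lowest states of both Hamiltonians include all levels in the triangles

$$\nu+\alpha l\le(1-\eta)\frac k\pi\sin\pi\alpha.$$

As the set of ratios grows, these triangles exhaust a region holding $(1-\eta)^3\,4k^3/9\pi$ states to leading order, by the integral evaluated above. The fraction of common states therefore has lower limit at least $(1-\eta)^3$. Letting $\eta\to0$ proves the claim. ∎

## 7. An exactly soluble case

Eq. (16) implies that the gaps of $H_{(0,1/2]}$ tend to zero, so a fixed threshold eventually detects none of its shells. For $\mathcal A=\{\frac14,\frac13\}$ the gaps persist. We now prove Result 5, writing $\Delta=\delta/\omega$.

**Spectrum.** In this case

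$$\kappa=\min\{X_{3\nu+l},\,Y_{4\nu+l}\},\qquad X_m=a\{m-3\sigma(\tfrac13)\},\qquad Y_j=b\{j-4\sigma(\tfrac14)\}.$$

Since $1<a/b=\rho<\frac43$, every high $X_m$ is attained by a level with $l\le2$, and every high $Y_j$ by the level $(0,j)$. The high spectrum is thus the union of two ladders.

Label each gap by the highest rungs $(m,j)$ below it, and put $x=X_m-Y_j$. Its width is

$$\min(X_{m+1},Y_{j+1})-\max(X_m,Y_j)=\min\{b,\ a+x,\ b-x\}.$$

Hence $(m,j)$ is a magic gap if and only if

$$x\in W=(\Delta-a,\ b-\Delta).\tag{17}$$

In particular $j=\rho m+O(1)$.

**Successive magic gaps.** The step $(m,j)\to(m+1,j)$ leaves $W$, because $2\Delta>b$. The step to $(m,j+2)$ also leaves $W$. Testing the other neighbours in Eq. (17) gives the next magic gap:

| range of $x$ | change of $(m,j)$ |
|---|---|
| $\Delta-a<x<2b-a-\Delta$ | $(1,1)$ |
| $2b-a-\Delta\le x\le\Delta-a+b$ | $(1,2)$ |
| $\Delta-a+b<x<b-\Delta$ | $(0,1)$ |

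In the middle line, $x+a-2b\in W$ follows from $2\Delta<a$. In each line no intermediate label satisfies Eq. (17), so no magic gap is skipped. This is an instance of Slater's three-step phenomenon [16].

The last two lines define the nodes. Each node raises $j-m$ by one.

**Particle numbers.** The filled levels are those with $3\nu+l\le m$ or $4\nu+l\le j$. For large $m$ this gives the magic number exactly:

$$N=2\sum_{\nu<j-m}(j+1-4\nu)^2+2\sum_{j-m\le\nu\le m/3}(m+1-3\nu)^2.$$

By the midpoint rule,

$$N=\frac{(j+3)^3}6+\frac{(4m-3j+1)^3}{18}+O(m).$$

The main term is a homogeneous cubic in $m+\frac52$ and $j+3$. Expanding its cube root about the ray $j=\rho m$ yields

$$N^{1/3}=u_3(m+\tfrac52)+u_4(j+3)+O(1/m),\qquad u_3+\rho u_4=P^{1/3}.\tag{18}$$

The table and Eq. (18) give the steps in a) and b). The number of nodes passed is $j-m+O(1)=(\rho-1)m+O(1)$, which gives their mean spacing.

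**Mean slope.** The length $|W|=a+b-2\Delta$ is less than $a$, so each $j$ belongs to at most one magic gap. It belongs to one exactly when $j/\rho$, modulo 1, lies in a fixed interval of length $|W|/a$.

The number $1/\rho$ is a quadratic irrational and so has bounded partial quotients. For such a number, the count of the first $J$ multiples falling in any interval modulo 1 differs from $J$ times its length by $O(\ln J)$ [17]. Thus $i=j|W|/a+O(\ln j)$. Together with $N^{1/3}=P^{1/3}j/\rho+O(1)$, this proves Eq. (14). ∎

For Al clusters one may take $\mathcal A=\{\frac25\}$, corresponding to star orbits [18]. The high spectrum is then the familiar single ladder in $m=5\nu+2l$, with $N=m^3/30+O(m^2)$. If $2\pi\omega/L_{5,2}>\delta$, every high rung is magic and the slope is $30^{-1/3}=0.322$.

## 8. Derivation of the modified Hamiltonian through a variational method

Following the Variable Moment of Inertia model [19], the VFO is obtained in [1] by minimizing over an overall frequency. This rescales the radial and angular frequencies together. Their ratio, which decides which orbits close, is left untouched.

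Consider instead a trial oscillator in which this ratio $\alpha$ is the variable:

$$E(\alpha)=\omega_r(\alpha)\,(\nu+\alpha l)+U(\alpha).\tag{19}$$

Two conditions fix the functions $\omega_r$ and $U$.

a) For $\alpha=t/p$ the orbit closes after a time $2\pi p/\omega_r$. In the cavity all orbits are traversed at the same speed, so we require this time to be $L_{p,t}/\omega$. This gives $\omega_r=\pi\omega/\sin\pi\alpha$, which extends to all $\alpha$ by continuity.

b) The trial oscillator should join the 3D $q$-HO at $e_0$, in the sense that its least value on the curve of Eq. (9) is $e_0$. By Eq. (10) this gives $U=e_0-\omega_r\sigma(\alpha)$.

Minimizing Eq. (19) over $\alpha\in\mathcal A$ at fixed $\nu$ and $l$ gives Eq. (11). For an interior minimum, the variational condition is

$$l=\bar l(\alpha)+\kappa\cos\pi\alpha.$$

It reduces to the tangency condition of the 3D $q$-HO at $\kappa=0$, and to the cavity relation in Eq. (3) for large $\kappa$.

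## 9. Discussion

The agreement reported in [1] is confined to a finite range. Varying the overall frequency, or even the deformation parameter, cannot give the Balian–Bloch periods of both triangles and squares. Varying the frequency ratio gives the periods of all orbits, while preserving the symmetry and the low spectrum.

With all ratios allowed, the Balian–Bloch constants are obtained exactly, for the closures and for the level density. With two ratios, the gap criterion of [1] gives equidistant shells and phase shifts for arbitrarily large clusters. In that case the mean slope can be set exactly, but the step 0.594, the shift 0.474 and the node spacing 6.98 differ slightly from the cavity values 0.603, 1/2 and 7.11.

The constants in the error terms have not been evaluated. The matching energy $e_0$ is a free parameter, and no fit to experiment has been attempted. Whether one value of $e_0$ reproduces the observed position of the second node in alkali clusters remains to be examined.
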